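\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rank}{rank}

\title{Connectedness and Cohomology of Real Lagrangians in Toric Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
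\maketitle

\begin{abstract}
We prove that the fixed locus of an anti-symplectic involution of a toric Fano
manifold is connected or empty, in every dimension. The involution is not
required to respect the torus action or the complex structure. A non-empty
fixed locus has the mod $2$ cohomology ring of the real part of a real toric
variety, and its Betti numbers are given by traces of the involution on the
cohomology of the ambient manifold. In real dimension four, we prove
connectedness for all toric symplectic manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The main idea}
In 1914, Comessatti determined which closed surfaces occur as the real part of
a rational surface \cite{Co}. In symplectic geometry, the role of complex
conjugation is played by an involution $\sigma$ of a symplectic manifold
$(X,\omega)$ with $\sigma^*\omega=-\omega.$ If the fixed locus $L=\Fix(\sigma)$
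is not empty, it is a Lagrangian submanifold, called a \emph{real Lagrangian}.
The counterpart of Comessatti's problem is to determine the topology of the
real Lagrangians in a given $(X,\omega).$

Toric manifolds are a natural place to start. Brendel, Kim and Moon \cite{BKM}
constructed real Lagrangians from symmetries of the moment polytope. They
showed that in toric del Pezzo surfaces, these realize all diffeomorphism types
of \emph{connected} real Lagrangians. One is led to ask whether a real
Lagrangian in a toric manifold is always connected, and how far its topology
can differ from that of the polytope examples. For toric del Pezzo surfaces,
connectedness was proved recently in \cite{TDP}. Here we prove connectedness
for all toric Fano manifolds, and we answer the second question at the level of
mod $2$ cohomology.

There are two difficulties. First, $\sigma$ need not normalize the torus, so
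the moment map gives no direct information about $L.$ Second, the smooth
topology of $X$ does not suffice. A cubic surface is diffeomorphic to a toric
surface, and its real part can be $\R P^2\sqcup S^2.$

We overcome the first difficulty with holomorphic curves. Let
$D_1,\ldots,D_m\in H^2(X;\Z)$ be the classes of the toric divisors. By
Givental's mirror theorem, the numbers
\[
\frac{1}{(D_1\cdot\beta)!\cdots(D_m\cdot\beta)!}
\]
are Gromov-Witten invariants of $X.$ Their growth in $\beta$ determines the
classes $D_i$ up to order. Therefore $-\sigma^*$ permutes the $D_i,$ and
$\sigma$ acts on cohomology as a toric real structure does.

It remains to recover $L$ from this action. Smith theory bounds the size of
$H^*(L;\F)$ by that of the Tate cohomology ring
\[
\ker(1+\sigma^*)/\im(1+\sigma^*)
\]
of $H^*(X;\F).$ Using commutative algebra, we show that this ring is generated
by classes of two kinds: reductions of integral classes $a$ of degree two with
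$\sigma^*a=-a,$ and products $b\cdot\sigma^*b$ with $b$ integral of degree two.
Both kinds lift to equivariant classes that vanish at every fixed point.
Consequently, equivariant cohomology cannot distinguish two points of $L$ in
high degrees, and localization implies that $L$ is connected. Poincar\'e duality
then upgrades this argument to a computation of the cohomology ring.

\subsection{The results}\label{ssec:res}
We use \cite{CLS} as a reference for toric varieties. Let $N$ be a lattice of
rank $n\geq1$ with dual $M.$ Let $\Sigma$ be a fan in $N_\R$ defining a smooth
projective toric variety $X,$ and let $v_1,\ldots,v_m$ be the primitive
generators of its rays. There is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow M\longrightarrow\Z^m\longrightarrow H^2(X;\Z)\longrightarrow0,
\end{equation}
in which $u\in M$ maps to $(\langle u,v_i\rangle)_i$ and the standard basis
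maps to the $D_i.$ The $D_i$ generate $H^*(X;\Z),$ and $c_1(X)=\sum_iD_i.$ If
$X$ is Fano, the cones of $\Sigma$ are the cones over the proper faces of the
convex hull of the $v_i.$

A \emph{fan involution} is an automorphism $\tau$ of $N$ that preserves
$\Sigma$ and satisfies $\tau^2=1.$ The identity is allowed. We write
$\tau v_i=v_{\tau(i)}.$ Composing the toric automorphism defined by $\tau$ with
the standard conjugation $c$ of $X,$ we obtain an anti-holomorphic involution
$c_\tau.$ Its fixed locus $L_\tau$ contains the identity of the torus, and so is
a non-empty manifold of dimension $n.$ We have
\begin{equation}\label{eq:ctau}
c_\tau^*D_i=-D_{\tau(i)}.
\end{equation}

We call a symplectic form on $X$ \emph{standard} if it can be joined to a
K\"ahler form by a path of symplectic forms. The cohomology class may vary along
the path. By Delzant's theorem \cite{Dz}, every closed toric symplectic manifold
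is a smooth projective toric variety with a K\"ahler form. In the monotone case,
this variety is Fano.

\begin{thm}\label{thm:main}
Let $X$ be a toric Fano manifold with a standard symplectic form. Let $\sigma$
be an anti-symplectic involution of $X$ with non-empty fixed locus $L.$
\begin{enumerate}
\item $L$ is connected.
\item There exist a fan involution $\tau$ with $\sigma^*=c_\tau^*$ on
$H^*(X;\Z),$ and an isomorphism of graded rings
\[
H^*(L;\F)\simeq H^*(L_\tau;\F)
\]
that commutes with the Steenrod squares.
\item For every $j,$
\[
\dim H^j(L;\F)=(-1)^j\tr\left(\sigma^*\,|\,H^{2j}(X;\Q)\right).
\]
\end{enumerate}
\end{thm}

The alternating sum of the identities in part 3 is the Lefschetz formula for
$\chi(L).$

\begin{cor}\label{cor:main}
The isomorphism of Theorem \ref{thm:main} preserves Stiefel-Whitney classes. In
particular, $L$ is cobordant to $L_\tau,$ and $L$ is orientable exactly when
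$L_\tau$ is. The ring $H^*(L;\F)$ is generated by $H^1(L;\F)$ and the image of
$H^2(X;\Z).$ So, for $n\geq3,$ $L$ is not a mod $2$ homology sphere.
\end{cor}

In real dimension four, the Fano condition can be dropped, provided the
symplectic form itself is toric.

\begin{thm}\label{thm:four}
Every real Lagrangian in a closed toric symplectic four-manifold is connected.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} becomes false if $c_1(X)$ is only assumed nef. The
minimal resolution of the cubic $xyz=w^3$ is a toric surface with nef
anti-canonical class, and it is deformation equivalent to a smooth cubic
surface. It therefore carries a standard symplectic form with a real Lagrangian
$\R P^2\sqcup S^2.$ By Theorem \ref{thm:four}, this form is not toric.
\end{rem}

\begin{rem}
We do not prove connectedness for all toric symplectic manifolds. The non-Fano
case in real dimension at least six is left open. The Fano condition enters the
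proof of Theorem \ref{thm:main} only through Proposition \ref{prop:perm}. We
also do not claim that $L$ is diffeomorphic to $L_\tau.$
\end{rem}

For a given $X,$ Theorem \ref{thm:main} reduces the possibilities to a finite
list that can be worked out by hand.

\begin{ex}\label{ex:V4}
Let $N$ be generated by $e_0,\ldots,e_4$ subject to $e_0+\cdots+e_4=0.$ Let $X$
be the toric Fano fourfold with rays $\pm e_0,\ldots,\pm e_4,$ equipped with a
K\"ahler form of class $c_1(X).$ The sequences of mod $2$ Betti numbers of real
Lagrangians in $X$ are exactly
\begin{gather*}
(1,6,16,6,1),\qquad(1,4,8,4,1),\qquad(1,2,4,2,1),\\
(1,4,6,4,1),\qquad(1,2,2,2,1),\qquad(1,0,2,0,1).
\end{gather*}
\end{ex}

\subsection{The relationship with earlier work}
The closest result is that of \cite{TDP}, where the homological actions of
anti-symplectic involutions of toric del Pezzo surfaces are determined and
connectedness is deduced. We follow the same two steps, by methods that work in
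any dimension. Theorem \ref{thm:main} extends that connectedness theorem to all
dimensions, and Theorem \ref{thm:four} extends it to all toric four-manifolds.
Other restrictions on real Lagrangians are due to Kim \cite{Ki}, who studied
their cobordism classes, and to Brendel \cite{Bre}, who studied which toric
fibers and Chekanov tori are real. For $X=\C P^n,$ the cohomology of $L$ is
already determined by Smith theory \cite[Chapter VII]{Br}.

Much more is known when the involution is compatible with the torus action. For
the standard conjugation, the mod $2$ cohomology of the fixed locus is that of
$X$ with degrees halved \cite{Du,DJ}. The manifolds $L_\tau$ are studied in
\cite{De,BKM}.

Several of our tools are borrowed. The idea of reading off a degree-halving
isomorphism from the leading terms of equivariant classes belongs to the theory
of conjugation spaces of Hausmann, Holm and Puppe \cite{HHP}. Its compatibility
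with Steenrod squares is due to Franz and Puppe \cite{FP}. In that theory, the
involution acts trivially on mod $2$ cohomology. Section \ref{sec:eq} adapts it
to non-trivial actions, using the spectral sequence of Borel \cite{Bo} as
Krasnov did for real varieties \cite{Kr}. The character of a fan automorphism on
rational cohomology was computed by Stembridge \cite{St}. Stirling's formula was
applied to Givental's invariants, for a different purpose, in \cite{CKV}.

\subsection{An overview of the paper}
Section \ref{sec:tate} finds generators for the Tate cohomology of a fan
involution. Section \ref{sec:eq} shows that such generators determine the
cohomology of the fixed locus. In Section \ref{sec:perm}, we prove that an
anti-symplectic involution of a toric Fano manifold permutes the divisor classes
up to sign. These three results are combined in Section \ref{sec:proof} to prove
Theorem \ref{thm:main}. Section \ref{sec:four} proves Theorem \ref{thm:four},
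and Section \ref{sec:calc} works out Example \ref{ex:V4}. The facts that we need
from Gromov-Witten theory are stated in Appendix \ref{sec:gw}.

\section{Tate cohomology of face rings}\label{sec:tate}
\begin{dfn}
Let $V$ be an $\F$-vector space with a linear involution $g.$ Then $d=1+g$
satisfies $d^2=0.$ The \emph{Tate cohomology} of $V$ is
\[
T(V):=\ker d/\im d.
\]
We write $[x]$ for the class of an invariant element $x.$
\end{dfn}

If $g$ permutes a basis of $V,$ the fixed basis elements give a basis of $T(V).$
Now, let $B$ be a commutative $\F$-algebra on which $g$ acts by an algebra
automorphism. Then $\im d$ is an ideal of $\ker d,$ so $T(B)$ is a commutative
algebra. Define the \emph{norm}
\[
\Nm:B\longrightarrow T(B),\qquad\Nm(x):=[x\cdot gx].
\]
It is a ring homomorphism, because the cross terms in $(x+y)\cdot g(x+y)$ add up
to $d(x\cdot gy).$ For invariant $x,$ we have $\Nm(x)=[x]^2.$

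\begin{lemma}\label{lem:quot}
Let $x\in B$ be an invariant non-zero-divisor, and let $B'=B/xB.$
\begin{enumerate}
\item If $[x]$ is a non-zero-divisor in $T(B),$ then $T(B')=T(B)/([x]).$
\item If $x=y+gy,$ then the image $\bar y$ of $y$ in $B'$ is invariant, and
$T(B')$ is a free $T(B)$-module with basis $1,[\bar y].$
\end{enumerate}
\end{lemma}
\begin{proof}
The short exact sequence $0\to B\stackrel{x}{\to}B\to B'\to0$ commutes with
$d.$ So, it induces an exact sequence of $T(B)$-modules
\[
T(B)\stackrel{[x]}{\longrightarrow}T(B)\longrightarrow T(B')
\stackrel{\delta}{\longrightarrow}T(B)\stackrel{[x]}{\longrightarrow}T(B),
\]
where $\delta[\bar z]=[dz/x].$ In the first case, the last arrow is injective,
so $\delta=0.$ In the second case, $[x]=0$ and $\delta[\bar y]=1.$
\end{proof}

For the rest of this section, $X$ is any smooth projective toric variety and
$\tau$ is a fan involution. Let $n_\pm$ be the dimension of the $\pm1$
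eigenspace of $\tau.$ Let $g$ be the automorphism of the ring $H^*(X;\Z)$ induced
by $\tau,$ so that $gD_i=D_{\tau(i)}.$

The \emph{face ring} $R$ of $\Sigma$ is the quotient of $\F[x_1,\ldots,x_m]$ by
the monomials whose supports do not span a cone. We grade it by giving each
$x_i$ \emph{weight} one, and we set $gx_i=x_{\tau(i)}.$ For $u\in M,$ put
\[
\theta_u:=\sum_i\langle u,v_i\rangle x_i,\qquad\text{so that}\qquad
g\theta_u=\theta_{\tau^*u}.
\]
We use the following standard facts \cite[Chapter 12]{CLS},
\cite[Chapters 2 and 5]{BH}.
\begin{itemize}
\item Sending $x_i$ to $D_i$ identifies $R/(\theta_u:u\in M)$ with
$H^*(X;\F).$ Weight $j$ corresponds to degree $2j.$ The same holds over $\Q.$
\item Over any field, the face ring of a triangulated $(r-1)$-sphere is
Cohen-Macaulay of dimension $r.$
\item In a positively graded Cohen-Macaulay algebra of dimension $r,$ any $r$
homogeneous elements of positive weight that generate an ideal of finite
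codimension form a regular sequence.
\end{itemize}
In particular, the elements $\theta_u$ associated with a basis of $M$ form a
regular sequence in $R.$

\begin{lemma}\label{lem:TR}
The ring $T(R)$ is Cohen-Macaulay of dimension $n_+.$ It is generated by the
classes $[x_i]$ with $\tau(i)=i$ and the classes $\Nm(x_i).$
\end{lemma}
\begin{proof}
The monomials supported on cones form a basis of $R$ that is permuted by $g.$
So, the invariant ones form a basis of $T(R).$ These are products of the
elements $x_O=\prod_{i\in O}x_i,$ where $O$ ranges over the orbits of $\tau$ on
$\{1,\ldots,m\}.$ This proves the second claim. It also identifies $T(R)$ with
the face ring of the simplicial complex $K^\tau$ whose simplices are the sets of
orbits whose union spans a cone of $\Sigma.$

A $\tau$-invariant vector lies in the relative interior of a unique cone of
$\Sigma.$ This cone is invariant, and the coefficients of the vector with
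respect to its rays are constant on orbits. Hence the vectors
$v_O=\sum_{i\in O}v_i,$ grouped according to the simplices of $K^\tau,$ span a
complete simplicial fan in the fixed subspace of $\tau.$ It follows that $K^\tau$
triangulates a sphere of dimension $n_+-1.$ When $n_+=0,$ this simply means that
$T(R)=\F.$
\end{proof}

\begin{prop}\label{prop:gen}
The algebra $T(H^*(X;\F))$ is generated by the classes $[a]$ with
$a\in H^2(X;\Z)$ and $ga=a,$ together with the classes $\Nm(b)$ with
$b\in H^2(X;\Z).$ Moreover,
\[
\dim T(H^{2j}(X;\F))=\tr\left(g\,|\,H^{2j}(X;\Q)\right).
\]
\end{prop}
\begin{proof}
The sublattice $M^-=\{u:\tau^*u=-u\}$ is primitive of rank $n_-.$ Choose a basis
$u_1,\ldots,u_n$ of $M$ whose first $n_-$ elements span $M^-,$ and abbreviate
$\theta_k=\theta_{u_k}.$ We pass from $R$ to $H^*(X;\F)$ in two stages.

First, let $k\leq n_-.$ Then
$\langle u_k,v_{\tau(i)}\rangle=-\langle u_k,v_i\rangle.$ So, the integral linear
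form
\[
y_k:=\sum_{\langle u_k,v_i\rangle>0}\langle u_k,v_i\rangle x_i
\]
satisfies $\theta_k=y_k-gy_k$ over $\Z.$ In particular, $y_k$ represents a
$g$-invariant class of $H^2(X;\Z).$ Put
\[
B:=R/(\theta_1,\ldots,\theta_{n_-}).
\]
We apply the second part of Lemma \ref{lem:quot} $n_-$ times. It shows that
$T(B)$ is a free $T(R)$-module with basis the square-free monomials in
$[y_1],\ldots,[y_{n_-}].$ By Lemma \ref{lem:TR}, $T(B)$ is Cohen-Macaulay of
dimension $n_+.$

Next, let $k>n_-.$ Since $\tau^*u_k-u_k\in M^-,$ the element $\theta_k$ is
invariant in $B.$ We claim that the $n_+$ classes $[\theta_k]$ form a regular
sequence in $T(B).$ Let $z\in B$ be invariant and homogeneous of positive weight.
The quotient of $B$ by these $\theta_k$ is $H^*(X;\F),$ which has finite
dimension. So, some power $z^r$ has the form $\sum_{k>n_-}h_k\theta_k.$ Taking
norms, we obtain
\[
[z]^{2r}=\sum_{k>n_-}\Nm(h_k)\,[\theta_k]^2.
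\]
Thus $T(B)/([\theta_k]:k>n_-)$ is generated by finitely many nilpotent elements,
and so it has finite dimension. The claim follows. Applying the first part of
Lemma \ref{lem:quot} $n_+$ times, we conclude that
\begin{equation}\label{eq:TA}
T(H^*(X;\F))=T(B)/([\theta_k]:k>n_-).
\end{equation}
This algebra is generated by the $[y_k]$ and the generators of Lemma
\ref{lem:TR}, all of which have the required form.

We turn to the dimensions. Let $F(t)$ be the Hilbert series of $T(R).$ By the two
stages above, the Hilbert series of \eqref{eq:TA} with respect to weight is
\begin{equation}\label{eq:hilb}
(1+t)^{n_-}(1-t)^{n_+}F(t).
\end{equation}
Since $F(t)$ counts invariant monomials, it is also the graded trace of $g$ on
the rational face ring $R_\Q.$ This ring is free over $\Sym(M_\Q).$ Choosing an
invariant graded complement to the ideal generated by $M_\Q,$ we obtain an
isomorphism of graded representations
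\[
R_\Q\simeq\Sym(M_\Q)\otimes H^*(X;\Q).
\]
The graded trace of $g$ on $\Sym(M_\Q)$ is $(1+t)^{-n_-}(1-t)^{-n_+}.$ Hence
\eqref{eq:hilb} is the graded trace of $g$ on $H^*(X;\Q).$
\end{proof}

\section{Recovering the cohomology of the fixed locus}\label{sec:eq}
In this section, $X$ is a closed simply connected manifold of dimension $2n$
whose mod $2$ cohomology vanishes in odd degrees. Let $\sigma$ be a smooth
involution of $X$ with non-empty fixed locus $L.$ Coefficients are $\F$ unless
indicated otherwise. We write $T^q=T(H^q(X))$ and $T=\bigoplus_qT^q,$ taken with
respect to $\sigma^*.$

We recall the necessary facts about equivariant cohomology
\cite[Chapter VII]{Br}. Let $G=\Z/2\Z,$ and write $H^*(BG)=\F[w].$ Restriction to
the fixed locus defines a homomorphism
\[
r:H_G^*(X)\longrightarrow H_G^*(L)=H^*(L)[w].
\]
Let $\rho:H_G^*(X)\to H^*(L)$ be the ring homomorphism obtained from $r$ by
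setting $w=1.$ Since $H^k_G(X,L)=H^k(X/G,L)$ vanishes for $k>2n,$ we have
isomorphisms
\begin{equation}\label{eq:loc}
\rho:H_G^k(X)\stackrel{\sim}{\longrightarrow}H^*(L),\qquad k>2n.
\end{equation}
There is a multiplicative spectral sequence
\begin{equation}\label{eq:ss}
E_2^{p,q}=H^p(G;H^q(X))\Longrightarrow H_G^{p+q}(X).
\end{equation}
For $p>0,$ we have $E_2^{p,q}=T^q,$ and multiplication by $w^p$ sends an
invariant class $x\in E_2^{0,q}$ to $[x].$ In particular, \eqref{eq:loc} gives
Borel's inequality
\begin{equation}\label{eq:borel}
\dim H^*(L)\leq\dim T.
\end{equation}

\begin{lemma}\label{lem:lift}
Let $a,b\in H^2(X;\Z),$ and assume $\sigma^*a=-a.$
\begin{enumerate}
\item The reduction of $a$ has a lift $\tilde a\in H^2_G(X)$ such that
$r(\tilde a)=uw+u^2$ for some $u\in H^1(L).$
\item The reduction of $b\cdot\sigma^*b$ has a lift $\tilde b\in H^4_G(X)$ such
that $r(\tilde b)=vw^2+v^2,$ where $v\in H^2(L)$ is the reduction of $b|_L.$
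\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Z(1)$ denote $\Z$ with $G$ acting by $-1,$ and choose $x_0\in L.$ The groups
$H^q(X,x_0;\Z)$ vanish for $q\leq1.$ So, the relative version of \eqref{eq:ss}
with coefficients in $\Z(1)$ identifies $H^2_G(X,x_0;\Z(1))$ with the group of
anti-invariant classes in $H^2(X;\Z).$ Let $\tilde a\in H_G^2(X)$ be the
reduction of the class corresponding to $a.$ It is annihilated by the Bockstein
of the coefficient system $\Z(1),$ which is $\Sq^1+w.$ Writing
$r(\tilde a)=u_0w^2+u_1w+u_2$ with $u_i\in H^i(L),$ we calculate
\[
0=(\Sq^1+w)\,r(\tilde a)=u_0w^3+(u_1^2+u_2)w+\Sq^1u_2.
\]
Hence $u_0=0$ and $u_2=u_1^2.$

For the second part, let $\xi$ be an oriented real plane bundle with Euler class
$b.$ Exchanging the summands lifts $\sigma$ to an involution of
$\xi\oplus\sigma^*\xi.$ Let $\tilde b$ be the fourth equivariant Stiefel-Whitney
class of this bundle. Over $L,$ the bundle splits into two copies of $\xi,$ on
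which $G$ acts by $+1$ and by $-1.$ Their second equivariant Stiefel-Whitney
classes are $v$ and $v+w^2.$
\end{proof}

\begin{prop}\label{prop:fix}
Suppose $T$ is generated by the classes $[a]$ and $\Nm(b),$ where
$a,b\in H^2(X;\Z)$ and $\sigma^*a=-a.$ Then $L$ is connected. If, in addition,
$\dim L=n,$ there is a ring isomorphism $\kappa:T\to H^*(L)$ that maps $T^{2j}$
onto $H^j(L)$ and sends $\Nm(b)$ to the reduction of $b|_L.$
\end{prop}
\begin{proof}
Let $P$ be the polynomial algebra over $\F$ with a variable of weight one for each
anti-invariant $a$ and a variable of weight two for each $b.$ Let $P_j$ be its
part of weight $j.$ We have ring homomorphisms
\[
\pi:P\longrightarrow T,\qquad\lambda:P\longrightarrow H_G^*(X),
\]
sending the variables to $[a],\Nm(b)$ and to $\tilde a,\tilde b$ respectively.
By assumption, $\pi$ is surjective. Put $\varphi=\rho\circ\lambda.$ By Lemma
\ref{lem:lift},
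\begin{equation}\label{eq:high}
\varphi(P_j)\subset H^{\geq j}(L).
\end{equation}

For $f\in P_j$ and $p>0,$ the element $\pi(f)\in E_2^{p,2j}$ is a permanent cycle
representing $\lambda(f)w^p.$ So, every non-zero differential in \eqref{eq:ss}
starts in the column $p=0,$ and therefore ends in a column $p\leq2n+1.$ Fix
$k>4n+1.$ Then $E_\infty^{k-2j,2j}=T^{2j}$ for $0\leq j\leq n.$ Transporting the
filtration of $H^k_G(X)$ by \eqref{eq:loc}, we obtain subspaces
\[
0=F_{-1}\subset F_0\subset\cdots\subset F_n=H^*(L),\qquad F_j/F_{j-1}=T^{2j}.
\]
Moreover, $\varphi(P_j)\subset F_j,$ and the induced map $P_j\to T^{2j}$ is $\pi.$

Choose subspaces $Q_j\subset P_j$ that $\pi$ maps isomorphically onto $T^{2j},$
and put $W_j=\varphi(Q_j).$ Then $\varphi$ is injective on $Q_j,$ and
\begin{equation}\label{eq:split}
F_j=W_0\oplus\cdots\oplus W_j.
\end{equation}
Now $W_0$ is spanned by $1,$ and the other $W_j$ lie in $H^{\geq1}(L)$ by
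\eqref{eq:high}. Therefore $H^0(L)$ is spanned by $1,$ and $L$ is connected.

Assume $\dim L=n,$ and put
\[
\epsilon_i:=\dim H^i(L)-\dim T^{2i},\qquad s_j:=\sum_{i\geq j}\epsilon_i.
\]
By \eqref{eq:high} and \eqref{eq:split}, we have $s_j\geq0$ for all $j,$ and
$s_0=0.$ The $G$-modules $H^{2i}(X)$ and $H^{2n-2i}(X)$ are dual, so
$\dim T^{2i}=\dim T^{2n-2i}.$ Together with Poincar\'e duality on $L,$ this gives
$\epsilon_i=\epsilon_{n-i}.$ Hence $s_j+s_{n-j+1}=s_0=0,$ and all the $s_j$
vanish. That is,
\begin{equation}\label{eq:opp}
H^{\geq j}(L)=W_j\oplus\cdots\oplus W_n.
\end{equation}

For $f\in P_j,$ define $\kappa(\pi(f))$ to be the component of $\varphi(f)$ in
$H^j(L).$ This is well defined. Indeed, for $j>n$ there is nothing to check, and
if $j\leq n$ and $\pi(f)=0,$ then
\[
\varphi(f)\in F_{j-1}\cap H^{\geq j}(L)=0.
\]
The map $\kappa$ is multiplicative by \eqref{eq:high}. It is bijective because,
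by \eqref{eq:opp}, $W_j$ projects isomorphically onto $H^j(L).$ Its value on
$\Nm(b)$ is given by Lemma \ref{lem:lift}.
\end{proof}

\section{The action of the involution on divisor classes}\label{sec:perm}
Now, let $X$ be a toric Fano manifold. For $\beta\in H_2(X;\Z),$ put
\[
N_\beta:=
\begin{cases}
\displaystyle\prod_{i=1}^m\frac1{(D_i\cdot\beta)!}&
\text{if $D_i\cdot\beta\geq0$ for all $i,$}\\[2ex]
0&\text{otherwise.}
\end{cases}
\]
The following consequence of Givental's theorem is our only use of holomorphic
curves. It is derived in Appendix \ref{sec:gw}.

\begin{lemma}\label{lem:gw}
Let $f$ be a diffeomorphism of $X$ that pulls back some standard symplectic form
to a standard one. Then $f^*c_1(X)=c_1(X),$ and $N_{f_*\beta}=N_\beta$ for all
$\beta.$
\end{lemma}

\begin{prop}\label{prop:perm}
Let $\omega$ be a standard symplectic form on $X,$ and let $\sigma$ be an
involution with $\sigma^*\omega=-\omega.$ There exists a fan involution $\tau$
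such that $\sigma^*=c_\tau^*$ on $H^*(X;\Z).$
\end{prop}
\begin{proof}
Choose a K\"ahler form $\omega_0$ with $c^*\omega_0=-\omega_0.$ Since the K\"ahler
forms make up a convex set, $\omega$ can be joined to $\omega_0$ through
symplectic forms. Put $f=\sigma\circ c.$ Then $f^*\omega=-c^*\omega$ can be joined
to $-c^*\omega_0=\omega_0.$ So, Lemma \ref{lem:gw} applies to $f.$ On
$H^2(X;\Z),$ we have $c^*=-1,$ so $g:=f^*=-\sigma^*$ is an involution.

We regard $\ell_i=D_i$ and $\ell_i'=gD_i$ as linear functions on $H_2(X;\R).$ By
Lemma \ref{lem:gw},
\begin{equation}\label{eq:sum}
\sum_i\ell_i=c_1(X)=\sum_i\ell_i'.
\end{equation}
We claim that the two lists agree up to order.

Let $C$ be the open cone on which all the $\ell_i$ are positive. By
\eqref{eq:ses}, $H_2(X;\R)$ is the space of linear relations among the $v_i,$ and
$\ell_i$ is the $i$th coefficient. Since the origin is an interior point of the
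convex hull of the $v_i,$ the cone $C$ is not empty. For integral $\beta\in C,$
Lemma \ref{lem:gw} gives $\ell_i'(\beta)\geq0$ and
\begin{equation}\label{eq:fact}
\prod_i\ell_i(\beta)!=\prod_i\ell_i'(\beta)!.
\end{equation}
Each $\ell_i'$ is thus a non-zero linear function that is non-negative on the open
set $C.$ So, it is positive on $C.$ Apply \eqref{eq:fact} to $k\beta,$ and let
$k\to\infty.$ Stirling's formula reads
\[
\log(kx)!=kx\log k+k(x\log x-x)+O(\log k).
\]
In view of \eqref{eq:sum}, we deduce that
\begin{equation}\label{eq:ent}
\sum_i\ell_i\log\ell_i=\sum_i\ell_i'\log\ell_i'
\end{equation}
at the integral points of $C.$ By \eqref{eq:sum} again, the difference of the two
sides is homogeneous of degree one. So, \eqref{eq:ent} holds at rational points,
and by continuity on all of $C.$ Fix $\gamma\in C.$ Differentiating twice in the
direction $\gamma$ gives an identity of rational functions
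\begin{equation}\label{eq:poles}
\sum_i\frac{\ell_i(\gamma)^2}{\ell_i}=\sum_i\frac{\ell_i'(\gamma)^2}{\ell_i'}.
\end{equation}

The classes of the divisors whose rays lie outside a given maximal cone form a
basis of $H^2(X;\Z),$ and each ray lies outside some maximal cone. Hence all the
$\ell_i$ are primitive, and so are the $\ell_i'.$ They are all positive on $C,$ so
any two of them that are proportional are equal. The reciprocals of pairwise
non-proportional linear functions are linearly independent. Therefore
\eqref{eq:poles} shows that each function occurs equally often in the two lists,
as claimed.

Since $g^2=1,$ we may now choose a permutation $\tau$ of $\{1,\ldots,m\}$ with
$\tau^2=1$ and $gD_i=D_{\tau(i)}.$ Namely, fix the indices of the invariant
classes, and match the indices of each other class $D$ with those of $gD.$ The
resulting automorphism of $\Z^m$ covers $g,$ so it preserves the subgroup $M$ in
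\eqref{eq:ses}. As $v_i$ is the restriction of the $i$th coordinate to $M,$ the
dual involution of $N$ sends $v_i$ to $v_{\tau(i)}.$ It preserves the convex hull
of the $v_i,$ and since $X$ is Fano, it preserves $\Sigma.$ By \eqref{eq:ctau},
$\sigma^*$ and $c_\tau^*$ agree on the generators $D_i$ of $H^*(X;\Z).$
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\tau$ as in Proposition \ref{prop:perm}, and let $g$ be the ring
automorphism of Section \ref{sec:tate}. On $H^{2j}(X;\Z),$ we have
\[
\sigma^*=c_\tau^*=(-1)^jg.
\]
So, the three maps agree modulo $2$ and define the same algebra $T.$ Moreover, a
class $a\in H^2(X;\Z)$ satisfies $ga=a$ exactly when $\sigma^*a=-a.$ The manifold
$X$ is simply connected and has no odd cohomology, and both $L$ and $L_\tau$ have
dimension $n.$ By Proposition \ref{prop:gen}, the hypotheses of Proposition
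\ref{prop:fix} hold for both $\sigma$ and $c_\tau.$ Thus $L$ is connected, and we
have degree-halving ring isomorphisms
\[
\kappa:T\longrightarrow H^*(L;\F),\qquad
\kappa_\tau:T\longrightarrow H^*(L_\tau;\F).
\]
Part 3 follows from the dimension formula of Proposition \ref{prop:gen}.

It remains to show that $\kappa_\tau\circ\kappa^{-1}$ commutes with Steenrod
squares. The ring $H^*(L;\F)$ is generated by the classes $\kappa[a]$ of degree
one and the reductions of the classes $b|_L$ of degree two. The isomorphism sends
them to classes of the same two kinds on $L_\tau.$ Since $\Sq^1$ vanishes on
reductions of integral classes, the total square of a class $x$ of either kind is
$x+x^2.$ The Cartan formula completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Wu's formula, the Stiefel-Whitney classes of a closed connected manifold are
determined by its mod $2$ cohomology ring and the Steenrod squares. By Thom's
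theorem, the Stiefel-Whitney numbers determine the unoriented cobordism class. The
generators were found in the preceding proof.
\end{proof}

\section{Toric four-manifolds}\label{sec:four}
Let $X$ be a smooth projective toric surface with canonical class $K,$ and let
$\Lambda=H^2(X;\Z).$ This is a unimodular lattice of rank $m-2$ and signature
$(1,m-3),$ and $K^2=12-m.$ Recall that any involution $g$ of a lattice gives a
decomposition of $G$-modules
\begin{equation}\label{eq:dec}
\Lambda\simeq\Z^p\oplus\Z(1)^q\oplus\Z[G]^r.
\end{equation}
The number $q=q(g)$ is the dimension of $H^1(G;\Lambda).$ It is additive under
direct sums and vanishes when $g$ permutes a basis. The following lemma is proved
by running the classical equivariant minimal model program on the lattice alone.

\begin{lemma}\label{lem:mmp}
Let $g$ be an isometric involution of $\Lambda$ that fixes $K$ and an ample class
$\eta\in\Lambda\otimes\R.$ Then $q(g)\leq1.$
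\end{lemma}
\begin{proof}
First, suppose $\rank\Lambda\leq4$ and $q\geq2.$ Let $\Lambda_\pm$ be the
eigenlattices of $g.$ The lattice $\Lambda_-$ is orthogonal to $\eta$ and to the
characteristic class $K,$ so it is negative definite and even. If $r=0,$ then
$\Lambda=\Lambda_+\oplus\Lambda_-,$ so $\Lambda_-$ is also unimodular. Its rank
$q$ is then divisible by $8,$ which is impossible. Otherwise, $(p,q,r)=(0,2,1).$
Then $\Lambda_+$ has rank one, and its discriminant is the index of
$\Lambda_+\oplus\Lambda_-$ in $\Lambda,$ which is $2.$ This contradicts
$K\in\Lambda_+$ and $K^2=6.$

Now, suppose $\rank\Lambda\geq5,$ that is, $m\geq7.$ We argue by induction on the
rank. Since $K\cdot\eta<0,$ there is a largest $t>0$ for which $\zeta=\eta+tK$ is
nef. The class $\zeta$ is $g$-invariant and not ample. So, the set
\[
Z:=\{i:\zeta\cdot D_i=0\}
\]
is not empty. For $i\in Z,$ we have $K\cdot D_i=-\eta\cdot D_i/t<0,$ and hence
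$D_i^2\geq-1$ by adjunction.

We claim that $\zeta^2>0.$ The class $\zeta$ defines a possibly degenerate convex
polygon of area $\zeta^2/2,$ whose edge with normal $v_i$ has lattice length
$\zeta\cdot D_i.$ If the polygon is a point, then every $i$ belongs to $Z.$ The
formula $\sum_iD_i^2=12-3m$ then gives $m\leq6.$ If the polygon is a segment,
exactly two indices lie outside $Z,$ and their rays are opposite. These rays
define a toric ruling $X\to\C P^1.$ The divisors indexed by $Z$ are the components
of its two invariant fibers. A fiber has anti-canonical degree $2,$ and each of
these components has positive anti-canonical degree. So, again $m\leq6.$ This
proves the claim.

By the Hodge index theorem, the orthogonal complement of $\zeta$ is negative
definite. So, the divisors indexed by $Z$ are pairwise disjoint $(-1)$-curves. We
show that their classes are the only $E\in\Lambda$ with
\begin{equation}\label{eq:exc}
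E^2=K\cdot E=-1,\qquad\zeta\cdot E=0.
\end{equation}
For such $E,$ the Riemann-Roch theorem gives $\chi(E)=1.$ The class $K-E$ is not
effective, because $\zeta\cdot(K-E)=-\sum_i\zeta\cdot D_i<0.$ By Serre duality,
$E$ is effective. So, $E=\sum_ik_iD_i$ with integers $k_i\geq0.$ Now
$\zeta\cdot E=0$ forces $k_i=0$ for $i\notin Z,$ and then $E^2=-1$ gives
$\sum_ik_i^2=1.$

Conditions \eqref{eq:exc} are $g$-invariant, so $g$ permutes the classes $D_i$
with $i\in Z.$ Contract these curves to obtain a smooth projective toric surface
$X'.$ We get an invariant orthogonal decomposition
\[
\Lambda=H^2(X';\Z)\oplus\bigoplus_{i\in Z}\Z D_i.
\]
The restriction $g'$ of $g$ to the first summand fixes
$K_{X'}=K-\sum_{i\in Z}D_i$ and $\zeta.$ The class $\zeta$ is positive on every
toric divisor of $X',$ so it is ample there. By induction, $q(g)=q(g')\leq1.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
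By Delzant's theorem, we may assume that $X$ is a smooth projective toric surface
and that $\omega$ is K\"ahler. The involution $\sigma$ preserves the orientation
and negates both $[\omega]$ and $c_1(X).$ So, Lemma \ref{lem:mmp} applies to
$g=-\sigma^*.$ In the notation of \eqref{eq:dec}, the Lefschetz formula and
inequality \eqref{eq:borel} give
\[
\chi(L)=2-p+q,\qquad\dim H^*(L;\F)\leq2+p+q.
\]
If the closed surface $L$ has $s$ components, the left-hand sides add up to $4s.$
Hence $4s\leq4+2q\leq6,$ and $s=1.$
\end{proof}

\section{Calculations}\label{sec:calc}
Counting invariant monomials according to their supports, we can rewrite
\eqref{eq:hilb} explicitly. In the situation of Theorem \ref{thm:main},
\begin{equation}\label{eq:poin}
\sum_j\dim H^j(L;\F)\,t^j=(1+t)^{n_-}(1-t)^{n_+}F(t),\qquad
F(t)=\sum_{\Gamma}\prod_{O\subset\Gamma}\frac{t^{|O|}}{1-t^{|O|}}.
\end{equation}
Here $\Gamma$ ranges over the $\tau$-invariant cones, including the zero cone, and
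$O$ ranges over the orbits of $\tau$ on the rays of $\Gamma.$

\begin{proof}[Proof of Example \ref{ex:V4}]
The cones of $\Sigma$ are spanned by the sets
\[
\{e_i:i\in I\}\cup\{-e_j:j\in J\},\qquad I\cap J=\emptyset,\quad|I|,|J|\leq2.
\]
An automorphism of $\Sigma$ permutes the five pairs $\pm e_i.$ Since
$\sum e_i=0$ is the only relation among the $e_i,$ it has the form $\pm\pi$ for a
permutation $\pi$ of the $e_i.$ So, up to conjugacy there are six fan involutions.
Put $x=t/(1-t)$ and $y=t^2/(1-t^2).$ Listing the invariant pairs $(I,J)$ and
applying \eqref{eq:poin}, we obtain the following table.
\[
\begin{array}{c|c|c|c}
\tau&n_+&F(t)&\text{Betti numbers}\\ \hline
1&4&1+10x+40x^2+60x^3+30x^4&1,6,16,6,1\\
(01)&3&1+6x+12x^2+6x^3+2y(1+3x+3x^2)&1,4,8,4,1\\
(01)(23)&2&1+2x+4y+4xy+2y^2&1,2,4,2,1\\
-1&0&1&1,4,6,4,1\\
-(01)&1&1+2y&1,2,2,2,1\\
-(01)(23)&2&(1+2y)^2&1,0,2,0,1
\end{array}
\]
By Theorem \ref{thm:main}, no other sequence occurs.

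Conversely, let $\omega$ be a K\"ahler form of class $c_1(X),$ and let $\tau$ be
any fan involution. The form $(\omega-c_\tau^*\omega)/2$ is K\"ahler, has the same
class, and is negated by $c_\tau.$ By Moser's argument, it is symplectomorphic to
$\omega.$ So, each row of the table is realized.
\end{proof}

\appendix
\section{Gromov-Witten invariants of toric Fano manifolds}\label{sec:gw}
Let $X$ be a toric Fano manifold. Let $H=H^*(X;\Q),$ with Poincar\'e pairing
$(\cdot,\cdot),$ and abbreviate $c_1=c_1(X).$ For $\beta\neq0,$ define operators
$A_\beta$ and $S_\beta$ on $H[z^{\pm1}]$ in terms of algebraic genus zero
Gromov-Witten invariants by
\[
(A_\beta x,y):=\langle c_1,x,y\rangle_{0,3,\beta},\qquad
(S_\beta x,y):=\sum_{k\geq0}z^{-k-1}\langle x,\psi^ky\rangle_{0,2,\beta}.
\]
Both vanish unless $\beta$ is effective, and in particular they vanish if
$c_1\cdot\beta\leq0.$ Put $S_0=1.$ We use three published results.

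\begin{enumerate}
\renewcommand{\theenumi}{(G\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{g:1}
The invariants $\langle\cdot,\cdot,\cdot\rangle_{0,3,\beta}$ agree with the
symplectic Gromov-Witten invariants of any K\"ahler form \cite{LT2,Si}. The latter
are natural under symplectomorphisms and constant along paths of symplectic forms
\cite{FO,LT1}.
\item\label{g:2}
The divisor equation and the topological recursion relation imply the quantum
differential equation \cite[Chapter 10]{CK}. In the direction $c_1,$ it states
that for $\beta\neq0,$
\[
z(c_1\cdot\beta)S_\beta+c_1S_\beta-S_\beta c_1
=\sum_{\beta'\neq0}S_{\beta-\beta'}A_{\beta'}.
\]
Here $c_1$ acts by the cup product, and the sum is finite.
\item\label{g:3}
Givental's mirror theorem \cite{Gi}, in the form stated for toric Fano manifolds
in \cite[Section C]{CCGK}, says that for every integral class $\beta$ in the cone
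of curves,
\[
S_\beta1=\prod_{i=1}^m
\frac{\prod_{k\leq0}(D_i+kz)}{\prod_{k\leq D_i\cdot\beta}(D_i+kz)}.
\]
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:gw}]
The orientation and the first Chern class of a symplectic form are constant along
paths, so $f$ preserves both. By \ref{g:1},
\[
f^*A_{f_*\beta}(f^*)^{-1}=A_\beta.
\]
Hence the operators $S'_\beta=f^*S_{f_*\beta}(f^*)^{-1}$ also satisfy \ref{g:2}.
They agree with $S_\beta$ when $c_1\cdot\beta\leq0.$ The commutator with $c_1$ is
nilpotent. So, when $c_1\cdot\beta>0,$ equation \ref{g:2} determines $S_\beta$ from
the operators of smaller Chern number. By induction, $S'_\beta=S_\beta$ for all
$\beta.$ In particular, $S_{f_*\beta}1$ and $S_\beta1$ have the same component in
$H^0(X;\Q)[z^{\pm1}].$

We claim that this component of $S_\beta1$ is $N_\beta z^{-c_1\cdot\beta}.$
Suppose first that $D_i\cdot\beta\geq0$ for all $i.$ Every nef class is a
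non-negative combination of the $D_i,$ so $\beta$ lies in the cone of curves. The
claim follows by setting the $D_i$ to zero in the factors of \ref{g:3}. Suppose
next that $D_i\cdot\beta<0$ for some $i.$ Either $\beta$ lies outside the cone of
curves and $S_\beta=0,$ or the product in \ref{g:3} contains the factor $D_i.$ In
both cases the component vanishes. Since $c_1\cdot f_*\beta=c_1\cdot\beta,$ the
lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel, \emph{Seminar on Transformation Groups}, Ann. of Math.
Studies 46, Princeton University Press, 1960.

\bibitem{Br} G. Bredon, \emph{Introduction to Compact Transformation Groups},
Academic Press, 1972.

\bibitem{Bre} J. Brendel, Real Lagrangian tori and versal deformations,
\emph{J. Symplectic Geom.} 21 (2023).

\bibitem{BKM} J. Brendel, J. Kim and J. Moon, On the topology of real Lagrangians
in toric symplectic manifolds, \emph{Israel J. Math.} 253 (2023).

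\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay Rings}, Cambridge
University Press, 1993.

\bibitem{CCGK} T. Coates, A. Corti, S. Galkin and A. Kasprzyk, Quantum periods for
3-dimensional Fano manifolds, \emph{Geom. Topol.} 20 (2016).

\bibitem{CKV} T. Coates, A. Kasprzyk and S. Veneziale, Machine learning the
dimension of a Fano variety, \emph{Nature Communications} 14 (2023).

\bibitem{Co} A. Comessatti, Sulla connessione delle superficie razionali reali,
\emph{Ann. Mat. Pura Appl.} 23 (1914).

\bibitem{CK} D. Cox and S. Katz, \emph{Mirror Symmetry and Algebraic Geometry},
American Mathematical Society, 1999.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, American
Mathematical Society, 2011.

\bibitem{DJ} M. Davis and T. Januszkiewicz, Convex polytopes, Coxeter orbifolds
and torus actions, \emph{Duke Math. J.} 62 (1991).

\bibitem{De} C. Delaunay, \emph{Real Structures on Compact Toric Varieties},
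thesis, Strasbourg, 2004.

\bibitem{Dz} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de
l'application moment, \emph{Bull. Soc. Math. France} 116 (1988).

\bibitem{Du} J. J. Duistermaat, Convexity and tightness for restrictions of
Hamiltonian functions to fixed point sets of an antisymplectic involution,
\emph{Trans. Amer. Math. Soc.} 275 (1983).

\bibitem{FP} M. Franz and V. Puppe, Steenrod squares on conjugation spaces,
\emph{C. R. Math. Acad. Sci. Paris} 342 (2006).

\bibitem{FO} K. Fukaya and K. Ono, Arnold conjecture and Gromov-Witten invariant,
\emph{Topology} 38 (1999).

\bibitem{Gi} A. Givental, A mirror theorem for toric complete intersections, in
\emph{Topological Field Theory, Primitive Forms and Related Topics}, Progr. Math.
160, Birkh\"auser, 1998.

\bibitem{HHP} J.-C. Hausmann, T. Holm and V. Puppe, Conjugation spaces,
\emph{Algebr. Geom. Topol.} 5 (2005).

\bibitem{TDP} \emph{Homological actions of anti-symplectic involutions on toric
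del Pezzo surfaces}, preprint, arXiv:2612.07205 (2026).

\bibitem{Ki} J. Kim, Uniqueness of real Lagrangians up to cobordism, \emph{Int.
Math. Res. Not.} (2021).

\bibitem{Kr} V. A. Krasnov, Harnack-Thom inequalities for mappings of real
algebraic varieties, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 47 (1983).

\bibitem{LT1} J. Li and G. Tian, Virtual moduli cycles and Gromov-Witten
invariants of general symplectic manifolds, in \emph{Topics in Symplectic
4-Manifolds}, International Press, 1998.

\bibitem{LT2} J. Li and G. Tian, Comparison of algebraic and symplectic
Gromov-Witten invariants, \emph{Asian J. Math.} 3 (1999).

\bibitem{Si} B. Siebert, Algebraic and symplectic Gromov-Witten invariants
coincide, \emph{Ann. Inst. Fourier} 49 (1999).

\bibitem{St} J. Stembridge, Some permutation representations of Weyl groups
associated with the cohomology of toric varieties, \emph{Adv. Math.} 106 (1994).

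\end{thebibliography}

\end{document}
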